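# Virtually overtwisted contact manifolds without open books, and a short proof of hypertight embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gironella proved that tight contact manifolds with an overtwisted finite cover exist in every odd dimension at least 3. He also proved that every closed contact 3-manifold with $b_1>0$ embeds with trivial normal bundle in a closed hypertight 5-manifold. We give simpler proofs of both theorems. For the first, one explicit formula replaces higher-dimensional open books, Bourgeois' theorem and contact branched coverings. For the second, a conservation law replaces the normal form near the binding and the computation of the Reeb field, and the hypothesis is weakened.

## 1. Introduction

Manifolds are connected, and contact structures are cooriented. A contact form $\alpha$ orients a $(2n+1)$-manifold by $\alpha\wedge d\alpha^n$. *Overtwisted* is meant in the sense of [BEM], and *tight* means not overtwisted. A contact structure is *hypertight* if it has a contact form with no contractible closed Reeb orbit, multiple covers included.

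Following [MNW], a *weak filling* of $(M^{2n+1},\ker\alpha)$ is a compact symplectic manifold $(W,\omega)$ with oriented boundary $M$ such that
$$\alpha\wedge(\omega+\tau\,d\alpha)^n>0\quad\text{on } M\text{ for all }\tau\ge0 .$$
We call it *aspherical* if $[\omega]$ vanishes on $\pi_2(W)$.

**Theorem A.** *In every odd dimension $\ge3$ there is a closed contact manifold that is weakly fillable and tight, and has an overtwisted finite cover.*

**Theorem B.** *Let $(M,\xi)$ be a closed contact 3-manifold such that $\pi_1(M)$ has a nontrivial homomorphism to a torsion-free group. Then $M\times T^2$ carries a hypertight contact structure inducing $\xi$ on each $M\times\{pt\}$. In particular, $(M,\xi)$ embeds with trivial normal bundle in a closed hypertight contact 5-manifold.*

The hypothesis of Theorem B holds when $H_1(M;\mathbb Q)\ne0$, with the group $\mathbb Z$. It also holds for hyperbolic rational homology spheres, whose fundamental groups are torsion-free.

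### Previous work

Theorem A, and Theorem B for $H_1(M;\mathbb Q)\neq0$, are the two main results of Gironella [G]. The three-dimensional case of Theorem A is due to Gompf [Go].

The only proof of Theorem A that I know of is the one in [G, §5]. Its inductive step has four parts.

1. Choose a supporting open book of $M$. In high dimensions this requires approximately holomorphic techniques [Gi] or convex hypersurface theory [HH].
2. Apply Bourgeois' theorem [B] to obtain a contact structure on $M\times T^2$, and show that weak fillability is preserved.
3. Take a contact branched covering [Ge1], and show again that weak fillability is preserved.
4. Estimate the size of a neighbourhood of the branch locus, following Niederkrüger and Presas [NP].

The proof of the embedding theorem in [G, §6] first makes the binding of an open book connected and then stabilizes again. It puts the contact form into Giroux's normal form near the binding and computes the Reeb field of the Bourgeois form explicitly. Later work uses the same normal form and computation [BGMZ, §2.1]. Bourgeois structures are now known always to be tight [BGM, AZ], but tightness does not give hypertightness.

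### What is new

The proof of Theorem A uses a different construction. Bourgeois needs one pair of functions with positive contact bracket, $\{f,g\}>0$. Finding such a pair amounts to finding a supporting open book [G, §3]. By contrast, it takes only a partition of unity to find finitely many pairs with $\sum\{f_i,g_i\}>0$.

We give each pair its own handle of a surface $\Sigma$ and add a second-order term that spreads the brackets evenly over $\Sigma$. The result is the contact form (6) on $M\times\Sigma$, and both properties we need can be read from it. No open book or branched covering is used.

The proof of Theorem B keeps Gironella's outline: stabilize an open book, then use the Bourgeois form. Both steps become shorter. We do not make the binding connected, we use no normal form, and we never solve for the Reeb field.

### Quoted results

We quote four standard facts, all of which are also inputs to [G]. No lemma of [G] is used.

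**(F1)** There is a Stein fillable contact lens space with an overtwisted finite cover [Go, Proposition 5.1]. A Stein filling is an aspherical weak filling.

**(F2)** A closed contact manifold with an aspherical weak filling is tight. In dimension 3 this is the Eliashberg–Gromov theorem. In higher dimensions, an overtwisted manifold contains a plastikstufe inside a ball [CMP, Theorem 1.1]. This excludes semipositive weak fillings, and in particular aspherical ones [MNW, Theorem F].

**(F3)** If $(M,\ker\alpha)$ is overtwisted, then so is
$$\bigl(M\times D^2_L,\ \ker(\alpha+\tfrac12(x\,dy-y\,dx))\bigr)$$
for every sufficiently large radius $L$ [CMP, Theorem 3.1].

**(F4)** Every closed contact 3-manifold $(M,\xi)$ has a supporting open book [Gi]; see also [E]. This consists of a link $B$ and a fibration $\varphi:M\setminus B\to S^1$ that is the angular coordinate in a tube $B\times D^2$. Supporting means that some contact form $\alpha$ for $\xi$ satisfies
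$$d\varphi\wedge d\alpha>0\ \text{ on }M\setminus B,\qquad r\,dr\wedge d\varphi\wedge\alpha>0\ \text{ along }B. \tag{1}$$
Positive stabilization along a properly embedded arc $\sigma$ in a page $P$ gives, after an isotopy, another supporting open book. Its page is $P$ with an orientable 1-handle attached at the ends of $\sigma$. The core of the handle is homotopic to $\sigma$ in $M$ relative to its ends, since together they form the core of the plumbed Hopf band [Gi, GG].

Theorem A uses (F1)–(F3). Theorem B uses only (F4).

## 2. One computation

Let $\alpha$ be a contact form on a closed manifold $M^{2n+1}$, $n\ge1$, and put $\mathrm{vol}=\alpha\wedge d\alpha^n$. For functions $f,g$ on $M$, define the function $\{f,g\}$ by
$$\{f,g\}\,\mathrm{vol}=(f\,dg-g\,df)\wedge d\alpha^n+n\,df\wedge dg\wedge\alpha\wedge d\alpha^{n-1}.$$
We need nothing about this bracket beyond its definition.

Let $\Sigma$ be a surface. Let $\theta$ be a 1-form on $M\times\Sigma$ that is a finite sum of terms (function on $M$)·(1-form on $\Sigma$). Any product of three factors from $\{\theta,d\theta\}$ vanishes, because $\dim\Sigma=2$. Also $d\alpha^{n+1}=0$. The binomial formula therefore gives
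$$\frac1{n+1}(\alpha+\theta)\wedge(d\alpha+d\theta)^{n+1}=\mathrm{vol}\wedge d\theta+Q(\theta), \tag{2}$$
where
$$Q(\theta)=\theta\wedge d\theta\wedge d\alpha^n+\frac n2\,d\theta^2\wedge\alpha\wedge d\alpha^{n-1}$$
is quadratic in $\theta$.

Suppose $\theta=fa-gb$, with $a,b$ closed 1-forms on $\Sigma$. Then $d\theta=df\wedge a-dg\wedge b$, so
$$\theta\wedge d\theta=(f\,dg-g\,df)\wedge a\wedge b,\qquad d\theta^2=2\,df\wedge dg\wedge a\wedge b. \tag{3}$$
Hence
$$\mathrm{vol}\wedge d(fa-gb)=0,\qquad Q(fa-gb)=\{f,g\}\,\mathrm{vol}\wedge a\wedge b. \tag{4}$$
This special case is the computation behind Bourgeois' construction [B]; compare [LMN, §2].

## 3. Proof of Theorem A

Put $c=1+n/2$.

**Lemma 1.** *There are functions $f_1,g_1,\dots,f_N,g_N$ on $M$ with $\sum_i\{f_i,g_i\}=c$.*

*Proof.* By a partition of unity, $\alpha$ is a finite sum of forms $p\,dq$ with $p,q\in C^\infty(M)$. We have
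$$2p\,dq=(p\,dq-q\,dp)+\bigl(1\cdot d(pq)-pq\,d1\bigr).$$
So we can write $\alpha=\sum_i(f_i\,dg_i-g_i\,df_i)$. Differentiating gives $\sum_i df_i\wedge dg_i=\frac12d\alpha$. Substituting both identities in the definition of the bracket yields $\sum_i\{f_i,g_i\}\,\mathrm{vol}=\mathrm{vol}+\frac n2\mathrm{vol}$. ∎

### The construction

Let $\Sigma$ be the closed oriented surface of genus $N+1$. Choose disjoint one-holed tori $T_1,\dots,T_N\subset\Sigma$. Disjoint from them, choose a nonseparating annulus $C=[-1,1]\times\mathbb R/\mathbb Z$, with positive coordinates $(s,t)$ defined near $C$.

Choose an area form $\mu$ and a 1-form $\lambda$ on $\Sigma$ such that $\mu=ds\wedge dt$ and $\lambda=s\,dt$ near $C$. Choose closed 1-forms $a_i,b_i$ supported in $T_i$ with $\int_\Sigma a_i\wedge b_i=\int_\Sigma\mu$. Suitable multiples of the Poincaré duals of two curves meeting once will do.

The form $\mu-a_i\wedge b_i-d\lambda$ has integral zero and compact support in the connected surface $\Sigma\setminus C$. It therefore equals $d\kappa_i$ for some $\kappa_i$ with compact support in $\Sigma\setminus C$. The forms $\nu_i=\lambda+\kappa_i$ satisfy
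$$a_i\wedge b_i+d\nu_i=\mu\ \text{ on }\Sigma,\qquad \nu_i=s\,dt\ \text{ on }C. \tag{5}$$
On $M\times\Sigma$, define
$$\boxed{\ \eta_\varepsilon=\alpha+\varepsilon\sum_i(f_i\,a_i-g_i\,b_i)+\varepsilon^2\sum_i\{f_i,g_i\}\,\nu_i .\ } \tag{6}$$

**Proposition 2.** *The following hold for all sufficiently small $\varepsilon>0$.*

*(a) The form $\eta_\varepsilon$ is a positive contact form.*

*(b) If $(W,\omega)$ is a given weak filling of $(M,\ker\alpha)$, then $(W\times\Sigma,\omega+\mu)$ is a weak filling of $(M\times\Sigma,\ker\eta_\varepsilon)$.*

*(c) If $(M,\ker\alpha)$ has an overtwisted finite cover, then so does $(M\times\Sigma,\ker\eta_\varepsilon)$.*

*Proof.* (a) Apply (2) to $\theta=\eta_\varepsilon-\alpha$. Since $\mathrm{vol}\wedge dh=0$ for every function $h$ on $M$,
$$\mathrm{vol}\wedge d\theta=\varepsilon^2\sum_i\{f_i,g_i\}\,\mathrm{vol}\wedge d\nu_i .$$
The forms $f_ia_i-g_ib_i$ have disjoint supports, so there are no cross terms between them in $Q$. By (4),
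$$Q(\theta)=\varepsilon^2\sum_i\{f_i,g_i\}\,\mathrm{vol}\wedge a_i\wedge b_i+O(\varepsilon^3).$$
Adding these and using (5) and Lemma 1, we obtain
$$\frac1{n+1}\,\eta_\varepsilon\wedge d\eta_\varepsilon^{\,n+1}=c\,\varepsilon^2\,\mathrm{vol}\wedge\mu+O(\varepsilon^3).$$
As $M\times\Sigma$ is compact, this is positive for small $\varepsilon>0$.

(b) We let $\varepsilon\to0$, as is done for Bourgeois forms in the introduction of [MNW]. On $M\times\Sigma$ write
$$\eta_\varepsilon\wedge(\omega+\mu+\tau\,d\eta_\varepsilon)^{n+1}=\tau^{n+1}\,\eta_\varepsilon\wedge d\eta_\varepsilon^{\,n+1}+F_\varepsilon(\tau)\,\mathrm{vol}\wedge\mu . \tag{7}$$
Here $F_\varepsilon$ is a polynomial in $\tau$ of degree at most $n$. Its coefficients are smooth functions on $M\times\Sigma$ that depend polynomially on $\varepsilon$. At $\varepsilon=0$,
$$F_0(\tau)\,\mathrm{vol}\wedge\mu=(n+1)\,\alpha\wedge(\omega+\tau\,d\alpha)^n\wedge\mu .$$
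Thus $F_0(\tau)>0$ for $\tau\geq 0$, and the coefficient of $\tau^n$ in $F_0$ is $n+1$. So $F_0(\tau)/(1+\tau)^n$ extends to a positive continuous function on the compact space $M\times\Sigma\times[0,\infty]$. Consequently there are constants $m_1,m_2>0$ such that
$$F_0(\tau)\ge m_1(1+\tau)^n,\qquad |F_\varepsilon(\tau)-F_0(\tau)|\le m_2\,\varepsilon\,(1+\tau)^n$$
for all $\tau\ge0$ and $0\le\varepsilon\le1$.

For small $\varepsilon$, the second term on the right of (7) is therefore positive for all $\tau\ge0$. The first term is nonnegative by (a).

(c) Fix $\varepsilon$ as in (a), and put $\delta=c\,\varepsilon^2$. By (5) and Lemma 1,
$$\eta_\varepsilon=\alpha+\delta\,s\,dt\quad\text{on }M\times C .$$
We enlarge this region by passing to a cover. The idea is that of [NP], but here an ordinary cover suffices.

Let $(\widetilde M,\tilde\alpha)$ be an overtwisted finite cover of $(M,\alpha)$, and take $L$ for it as in (F3). Choose an integer $k>2L^2/\delta$. Since $C$ is nonseparating, some closed curve crosses its core exactly once. Intersection number with this curve, modulo $k$, defines a $k$-fold cyclic cover $\widetilde\Sigma\to\Sigma$. The preimage of $C$ is $[-1,1]\times\mathbb R/k\mathbb Z$.

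This preimage contains the rectangle $|s|\le1$, $|t|\le L^2/\delta$. In the coordinates $x=Ls$, $y=\delta t/L$, the rectangle is $[-L,L]^2$ and $\delta s\,dt=x\,dy$. So the finite cover $\widetilde M\times\widetilde\Sigma$ contains
$$\bigl(\widetilde M\times D^2_L,\ \ker(\tilde\alpha+x\,dy)\bigr).$$
Let $\phi$ be the Reeb flow of $\tilde\alpha$, which is complete because $\widetilde M$ is closed. The diffeomorphism $(p,x,y)\mapsto(\phi_{xy/2}(p),x,y)$ of $\widetilde M\times D^2_L$ pulls $\tilde\alpha+\frac12(x\,dy-y\,dx)$ back to
$$\tilde\alpha+\tfrac12d(xy)+\tfrac12(x\,dy-y\,dx)=\tilde\alpha+x\,dy .$$
By (F3), $\widetilde M\times\widetilde\Sigma$ is overtwisted. ∎

*Proof of Theorem A.* We show by induction that each odd dimension $\geq 3$ has a closed contact manifold with an aspherical weak filling and an overtwisted finite cover. Dimension 3 is (F1). Proposition 2 raises the dimension by two. The new filling $W\times\Sigma$ is again aspherical, because $\pi_2(\Sigma)=0$. All these contact manifolds are tight by (F2). ∎

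## 4. Proof of Theorem B

Let $u:\pi_1(M)\to G$ be a nontrivial homomorphism with $G$ torsion-free. For a closed curve $K$, the condition $u(K)\neq1$ does not depend on a base point or an orientation.

**Lemma 3.** *There is an open book supporting $\xi$ such that $u(K)\ne1$ for every binding component $K$.*

*Proof.* Take any supporting open book, with binding $B$ and page $P$. The fibration $\varphi$ has degree one on a meridian of $B$. By the homotopy sequence of $\varphi$, the page is connected, and $\pi_1(M\setminus B)$ is generated by $\pi_1(P)$ and a meridian. Loops in $M$ can be pushed off $B$, and the meridian is contractible in $M$. Hence $\pi_1(P)\to\pi_1(M)$ is onto.

Suppose $u(K)=1$ for some component $K$ of $B$, and take a base point $p\in K$. The group $\pi_1(P,p)$ is generated by simple loops meeting $\partial P$ only at $p$. One of them, say $\ell$, has $u(\ell)\neq1$. Move its two ends slightly apart along $K$, and stabilize along the resulting arc.

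The new orientable handle has both feet on $K$. It therefore replaces $K$ by two boundary components, each made of one side of the handle and one of the two arcs of $K$ between the feet. By (F4), these components are freely homotopic in $M$, up to orientation, to $\ell$ and $\ell K^{\pm1}$. Both of these loops have image $u(\ell)\ne1$.

The other binding components are unchanged, so the number of components with $u(K)=1$ has dropped by one. Repeat until there are none. ∎

*Proof of Theorem B.* Take an open book $(B,\varphi)$ as in Lemma 3 and a form $\alpha$ satisfying (1). Shrink the tube around $B$ so that $r\,dr\wedge d\varphi\wedge\alpha>0$ throughout it. Let $\rho$ be a smooth nondecreasing function of $r$ that equals $r$ near $B$ and is constant near the boundary of the tube. Extend it to $M$ by that constant.

The functions $f=\rho\cos\varphi$ and $g=\rho\sin\varphi$ are smooth on $M$, and their common zero set is $B$. Moreover,
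$$\{f,g\}\,\mathrm{vol}=\rho^2\,d\varphi\wedge d\alpha+\rho\,d\rho\wedge d\varphi\wedge\alpha>0 .$$
Indeed, both terms are nonnegative, the first is positive off $B$, and the second is positive along $B$.

Let $(x,y)$ be coordinates on $T^2$. By (2) and (4), Bourgeois' form
$$\eta=\alpha+\theta,\qquad\theta=f\,dx-g\,dy,$$
is a positive contact form on $M\times T^2$. It restricts to $\alpha$ on each $M\times\{pt\}$. We need just two facts about its Reeb field $R$.

*First, $f$ and $g$ are constant along Reeb orbits.* We have
$$df(R)=d\eta(R,\partial_x)=0,\qquad dg(R)=-d\eta(R,\partial_y)=0 .$$

*Second, $\theta(R)>0$ off $B\times T^2$.* Contract the zero 6-form $\theta\wedge\eta\wedge d\eta^2$ with $R$ and use (3). This gives
$$\theta(R)\,\eta\wedge d\eta^2=\theta\wedge d\eta^2=2\,\theta\wedge d\theta\wedge d\alpha=2\rho^2\,d\varphi\wedge d\alpha\wedge dx\wedge dy ,$$
which is positive off $B\times T^2$ by (1).

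Now let $\gamma$ be a closed Reeb orbit, possibly multiply covered. Let $(f_0,g_0)$ be the constant value of $(f,g)$ on it.

- Suppose $(f_0,g_0)\ne(0,0)$. The closed form $f_0\,dx-g_0\,dy$ agrees with $\theta$ along $\gamma$, so its integral over $\gamma$ is positive. Thus $\gamma$ is not contractible.
- Suppose $(f_0,g_0)=(0,0)$. Then $\gamma$ lies in $K\times T^2$ for a binding component $K$, and $\int_\gamma\alpha=\int_\gamma\eta>0$. So the projection of $\gamma$ to $K$ has degree $m\ne0$. Since $G$ is torsion-free, $u(K)^m\neq1$. Again $\gamma$ is not contractible.

Hence $\ker\eta$ is hypertight. The normal bundle of $M\times\{pt\}$ is trivial. It has rank two, so it is also trivial as a conformal symplectic bundle. ∎

We also recover the corollary drawn in [G], which has since been proved for all closed contact manifolds [HMP].

**Corollary.** *Let $(M,\xi)$ be as in Theorem B, and let $\beta$ be any contact form for $\xi$. Then $\bigl(M\times D^2_\varepsilon,\ker(\beta+x\,dy-y\,dx)\bigr)$ is tight for small $\varepsilon>0$.*

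*Proof.* By the contact neighbourhood theorem [Ge2, Theorem 2.5.15], it embeds as an open subset of the hypertight manifold of Theorem B. Closed hypertight manifolds are tight [AH, CMP]. ∎
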